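# Pointwise Power Laws in Randomly Amplified Langevin Systems with Singular Noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the steady state of $x(t+1)=b(t)x(t)+f(t)$ has a continuous density with tails $p(x)\sim 1/|x|^{\beta+1}$, where $\langle b^\beta\rangle=1$, without assuming that either $b$ or $f$ has a density. The exponent is any positive number, and the amplitude may be log-periodic when $\ln b$ is arithmetic. Apart from moment conditions, $b$ need only be bounded away from zero. The noise must have no atoms, and some part of it must give mass at most $\exp[-\omega(\delta)(\ln\ln\delta^{-1})^2]$ to intervals of length $\delta$, with $\omega(\delta)\to\infty$. This includes Cantor noise and many noises of dimension zero. The modulus is sharp: if $\omega$ is replaced by a constant, however large, the steady state can be singular.

&nbsp;

Power laws are usually read from histograms, which estimate a density, while the theorems that explain them usually concern a cumulative distribution. A basic example is the process
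$$x(t+1)=b(t)x(t)+f(t), \tag{1}$$
where the $b(t)$ and $f(t)$ are mutually independent copies of a factor $b\ge0$ and a noise $f$. Takayasu, Sato and Takayasu [1] obtained the density tail $p(x)\sim1/|x|^{\beta+1}$ from $\langle b^\beta\rangle=1$ for $0<\beta<2$. Fuchikami [2] extended this to all positive non-integer $\beta$. That derivation postulates a series form for the characteristic function $Z(\rho)$ at the origin, and the decay of all its derivatives at infinity.

For the cumulative distribution there is a rigorous theorem, due to Kesten [3], Grincevičius [4] and Goldie [5]. We use the form stated in [6]. Suppose that $b$ and $f$ are not constant and that, for some $\beta>0$,
$$\langle b^\beta\rangle=1,\qquad \langle b^\beta\ln^+b\rangle<\infty,\qquad\langle|f|^\beta\rangle<\infty. \tag{2}$$
The unique steady state is then the law of
$$X=\sum_{k\ge0}\Pi_kf_k,\qquad \Pi_0=1,\quad\Pi_k=b_1\cdots b_k,$$
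where the $b_k$ and $f_k$ are independent copies of $b$ and $f$. Call $b$ *arithmetic* if $\ln b$, given $b\neq0$, is concentrated on a lattice $d\mathbb Z$. The largest such $d$ is the span. If $b$ is not arithmetic, then
$$\lim_{x\to\infty}x^\beta P(\pm X>x)=c_\pm,\qquad c_++c_->0. \tag{3}$$
If $b$ is arithmetic, the same holds along $x=ye^{nd}$ for all but countably many $y>0$, with limits $c_\pm(y)$.

Equation (3) cannot be differentiated, and it does not imply that a density exists. Density asymptotics are known in special settings, such as solvable models [7], exponential functionals of Lévy processes [8] and growth-fragmentations [9]. When $b>0$, the law of $X$ is either absolutely continuous or singular continuous [10], and deciding between the two is posed as a problem in [10]. Sufficient conditions for absolute continuity are given in [11, 12], and in [13] for finitely supported coefficients. To our knowledge, no earlier theorem gives the pointwise law for general singular $b$ and $f$.

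Let $\mu$ be the law of $f$. For a Borel set $E$ put $Q_E(\delta)=\sup_y\mu(E\cap[y,y+\delta])$. We call the noise *diffuse* if $\mu$ has no atoms and, for some $E$ with $\mu(E)>0$,
$$\lim_{\delta\to0}\frac{\ln[1/Q_E(\delta)]}{[\ln\ln(1/\delta)]^2}=\infty. \tag{4}$$
Every noise with a density is diffuse, since $E$ can be a set where the density is bounded. So is every noise with a Hölder continuous distribution function. So is the zero-dimensional noise $\sum_n\pm3^{-n^2}$ with independent fair signs.

Our results are the following two statements.

**(A)** Assume (2) and $\langle|f|^{\beta+1}\rangle<\infty$. Let the noise be diffuse, and let $b$ be non-constant with $b\ge b_0$ for some $b_0>0$. Then $X$ has a continuous density, and
$$p(x)\le C(1+|x|)^{-\beta-1}. \tag{5}$$
If $b$ is not arithmetic, then
$$\lim_{x\to\infty}x^{\beta+1}p(\pm x)=\beta c_\pm . \tag{6}$$
If $b$ is arithmetic with span $d$, then $x^{\beta+1}p(\pm x)-H_\pm(\ln x)\to0$, where $H_\pm$ are continuous, $d$-periodic and not both identically zero.

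The assumption $b\ge b_0$ can be dropped if $f$ has a continuous density that is $O(|y|^{-\beta-2})$.

**(B)** For every $\beta>0$ and every integer $r\ge1$, there are a two-valued positive factor $b$ with $\langle b^\beta\rangle=1$ and a bounded symmetric noise with
$$\liminf_{\delta\to0}\frac{\ln[1/Q_{\mathbb R}(\delta)]}{[\ln\ln(1/\delta)]^2}\ge\frac r2, \tag{7}$$
such that the law of $X$ is singular.

Thus the tail predicted in [1, 2] holds far beyond smooth noise, integer $\beta$ included. It does not follow from $\langle b^\beta\rangle=1$ alone.

The proof collects small independent fluctuations at each scale. This idea comes from Hochman [14] and from the variance summation method of Kittle and Kogler [13]. A pointwise bound also requires control of the rare realizations that lack fluctuations at many scales at once. Lemma 2 provides this control and is the main new step. The decomposition according to $\max_k\Pi_k$ follows the viewpoint of [15]. Statement (B) uses lacunary frequencies, as Erdős did for Bernoulli convolutions [16].

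To prove (A), we first treat series with deterministic coefficients. Fix an integer $q\ge2$ and a diffuse noise with $\langle|f|\rangle<\infty$. Constants may depend on $q$ and $\mu$.

**Lemma 1.** *There are a constant $C$ and a function $\epsilon(\delta)$, tending to zero with $\delta$, with the following property. Whenever $q^{-k-1}\le a_k\le q^{-k}$ for all $k\ge0$, the sum $\sum_ka_kf_k$ has a density $g$ with*
$$g\le C,\qquad\int|g(y+\delta)-g(y)|\,dy\le\epsilon(\delta).$$

We need some notation. Write $|\tau|$ for the mass of a measure $\tau$. For $\tau\le\mu$ and an integer $l\ge0$, define
$$v_l(\tau)=\sup_\kappa\int q^{2l}(y-y')^2\,d\kappa(y,y').$$
The supremum runs over symmetric measures $\kappa$ on $\{|y-y'|\le q^{-l}\}$ whose marginal is at most $\tau$. This quantity increases with $\tau$, and it satisfies $v_l\le1$ and $v_{l+i}\le q^{2i}v_l$.

A *family* is a sequence $\sigma=(\sigma_k)_{k\ge0}$ of nonzero measures $\sigma_k\le\mu$, all but finitely many equal to $\mu$. Its cost and its variance at scale $j$ are
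$$\Psi(\sigma)=\sum_k\ln\frac1{|\sigma_k|}\ \ge\ \sum_k(1-|\sigma_k|),\qquad V_j(\sigma)=\sum_{k=0}^jv_{j-k}(\sigma_k).$$
The bounds on $v_l$ give
$$V_{j+i}(\sigma)\le q^{2i}V_j(\sigma)+i. \tag{8}$$

**Lemma 2.** *For all $c,\varepsilon>0$ there is a constant $C$ such that every family satisfies*
$$\sum_{j\ge0}e^{-cV_j(\sigma)}\le\varepsilon\Psi(\sigma)+C .$$

We first deduce Lemma 1 from Lemma 2. For a function $\phi$, write $\phi_j(x)=q^j\phi(q^jx)$. Take an even real $\phi$ whose Fourier transform is smooth, equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\psi=\phi-\phi_{-1}$. Then $\psi_j=\phi_j-\phi_{j-1}$, and $\hat\psi$ is supported in $1/(2q)\le|\rho|\le1$.

Take also a probability density $F\ge\mathrm{const}/(1+x^2)$ whose transform is supported in $|\rho|\le1/(2q)$. A Fejér kernel convolved with a Cauchy density will do. Then $F_j=F_j*\phi_{j-1}$.

Let $S=\sum\pm d_k$ be a finite sum with independent fair signs and $|d_k|\le\frac12$, and let $D=\sum d_k^2$. We claim that
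$$|\langle\psi(x-S)\rangle|\le C_0\,e^{-D/(16q^2)}\langle F(x-S)\rangle . \tag{9}$$
On the support of $\hat\psi$, the function $\chi(\rho)=\prod\cos(d_k\rho)$ satisfies $0<\chi\le e^{-D/(8q^2)}$. The first two derivatives of $\ln\chi$ are at most $2D$ in modulus there. Fourier inversion of $\hat\psi\chi$ and of its second derivative gives
$$(1+x^2)\,|\langle\psi(x-S)\rangle|\le C(1+D)^2e^{-D/(8q^2)}.$$
Jensen's inequality gives $\langle F(x-S)\rangle\ge\mathrm{const}/(1+x^2+D)$. These two bounds imply (9).

Let $\nu_\sigma$ be the image of $\bigotimes_k\sigma_k$ under $(y_k)\mapsto\sum a_ky_k$. Its mass is $e^{-\Psi(\sigma)}$. Fix $j\ge1$. For each $k\le j$, choose $\kappa_k$ attaining at least half of $v_{j-k}(\sigma_k)$, and add mass on the diagonal until its marginal equals $\sigma_k$. Then
$$\sigma_k=\int\tfrac12(\delta_y+\delta_{y'})\,d\kappa_k .$$
Hence, in units of $q^{-j}$, the measure $\nu_\sigma$ is a mixture of translates of laws of sums $S$, with $d_k=q^ja_k|y_k-y_k'|/2$. With $z_k=q^{2(j-k)}(y_k-y_k')^2\le1$, we have $z_k/(4q^2)\le d_k^2\le\frac14$.

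Let $\sigma_k'$ be the marginal of $e^{-z_k/(64q^4)}\kappa_k$ for $k\le j$, and let $\sigma_k'=\sigma_k$ for $k>j$. Then $\sigma'\le\sigma$ is a family. Integrating (9) over the mixture, we obtain
$$|\psi_j*\nu_\sigma|\le C_0\,F_j*\nu_{\sigma'},\qquad\Psi(\sigma')\ge\Psi(\sigma)+2cV_j(\sigma),\qquad c=\frac1{512q^4}. \tag{10}$$
The second inequality holds because $1-e^{-t}\ge t/2$ on $[0,1]$, so that
$$\ln\frac{|\sigma_k|}{|\sigma_k'|}\ge|\sigma_k|-|\sigma_k'|\ge\frac{v_{j-k}(\sigma_k)}{256q^4}.$$

Put $N_j(\sigma)=\|\phi_j*\nu_\sigma\|_\infty$. Since $F_j=F_j*\phi_{j-1}$, Eq. (10) gives
$$N_j(\sigma)\le N_{j-1}(\sigma)+C_0N_{j-1}(\sigma').$$
It follows by induction that
$$N_j(\sigma)\le\|\phi\|_\infty\,e^{-\Psi(\sigma)/2}\sup_{\tilde\sigma\le\sigma}\Big\{e^{-\Psi(\tilde\sigma)/2}\prod_{i=1}^j\big(1+C_0e^{-cV_i(\tilde\sigma)}\big)\Big\}, \tag{11}$$
where the supremum is over families. The case $j=0$ is immediate. By (10) and $\sigma'\le\sigma$, the step from $j-1$ to $j$ multiplies the bound by at most $1+C_0e^{-cV_j(\sigma)}$. This factor can be moved inside the supremum because $V_j(\tilde\sigma)\le V_j(\sigma)$.

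Now take $\sigma_k=\mu$ for all $k$, and apply Lemma 2 with $\varepsilon=1/(2C_0)$. The right side of (11) is then bounded uniformly in $j$ and in $(a_k)$. Letting $j\to\infty$ gives a density $g\le C$.

By (10) we also have $\|\psi_j*g\|_1\le C_0e^{-2cV_j(\sigma)}$, which is summable by Lemma 2. So $\|g-\phi_n*g\|_1\to0$ uniformly in $(a_k)$. A translation by $\delta$ changes $\phi_n*g$ by at most $|\delta|q^n\|\phi'\|_1$ in $L^1$. This proves Lemma 1, given Lemma 2.

To prove Lemma 2, we need pair measures that do not place too much weight on any part of the noise. Call the intervals $[iq^{-n},(i+1)q^{-n})$ *$n$-cells*. Let $\tau$ be the restriction of $\mu$ to a Borel set $E'\subset[-R,R)$, with $R$ an integer. Fix integers $0\le s<n$ and $m\ge1$.

Consider two $n$-cells of positive $\tau$-mass that lie in the same $s$-cell and whose left endpoints are $\Delta q^{-n}$ apart. They form a *pair of level $l$*, for $s\le l\le n-2$, if $q^{n-l-1}\le\Delta<q^{n-l}$. Any two points, one from each cell, then satisfy
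$$\tfrac12q^{-l-1}\le|y-y'|\le q^{-l}. \tag{12}$$
Give the pairs symmetric weights $x_{II'}\ge0$ with the largest possible sum, subject to
$$\sum_{I':\,(I,I')\text{ has level }l}x_{II'}\le\tau(I),\qquad\sum_{I'}x_{II'}\le m\,\tau(I)\qquad\text{for all }I,l. \tag{13}$$
Let $\kappa_l$ be the sum of $x_{II'}\,\tau|_I\otimes\tau|_{I'}/[\tau(I)\tau(I')]$ over ordered pairs of level $l$, with $\kappa_{n-1}=0$. Let $\tau_l$ be its marginal.

Call a cell *free* if its second constraint in (13) is strict, and let $\eta$ be the total $\tau$-mass of the free cells. Then
$$\tau_l\le\tau,\qquad\sum_l\tau_l\le m\tau,\quad\text{with equality outside the free cells.} \tag{14}$$
A level is *saturated* at $I$ if the first constraint is an equality. A free cell has fewer than $m$ saturated levels. By maximality, the level of any pair of free cells is saturated at one of the two. This yields two estimates:
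$$\eta\le2R\,(qn)^m\,Q_{E'}(q^{-n})\quad\text{if }s=0, \tag{15}$$
$$\eta\to0\quad\text{as }n\to\infty\text{ with }s,m\text{ fixed.} \tag{16}$$

For (15), take the free cells in one unit cell that have a given set $\mathcal S$ of saturated levels. They contain no pair with level outside $\mathcal S$. Label the cells by consecutive integers, and run through $l=0,\dots,n-2$. If $l\notin\mathcal S$, a group of labels with diameter less than $q^{n-l}$ has diameter less than $q^{n-l-1}$. If $l\in\mathcal S$, it splits into at most $q$ groups with this smaller diameter. The final groups have at most $q$ members each, so there are at most $q^{|\mathcal S|+1}\le q^m$ cells. There are at most $n^m$ choices of $\mathcal S$, and (15) follows.

For (16), take integers $s=t_0<t_1<\dots<t_m<n$. Each free cell has no saturated level in at least one of the ranges $[t_{i-1},t_i)$. The free cells with this property for a given $i$, inside one $t_{i-1}$-cell, lie in an interval of length $q^{-t_i}$. Hence
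$$\eta\le2R\sum_{i=1}^mq^{t_{i-1}}Q_{\mathbb R}(q^{-t_i}).$$
Since $\mu$ has no atoms, this is arbitrarily small when the $t_i$ grow fast enough.

These pair measures bound $v_l$ from below. Let $0\le w\le1$ be a Borel function, and let $w_n$ be its $\tau$-average on $n$-cells. The measure
$$\frac{w(y)w(y')}{\max\{w_n(y),w_n(y')\}}\,\kappa_l\qquad(0/0=0)$$
is symmetric and has marginal at most $w\tau$. Computing its mass and using (12), we get
$$4q^2v_l(w\tau)\ge\int\min\{w_n(y),w_n(y')\}\,d\kappa_l. \tag{17}$$

We apply this construction twice. The first application uses (4). It gives constants $C_1,C$ such that, for every family,
$$e^{-cV_j(\sigma)}\le16/j^2\quad\text{for all but at most }C_1\Psi(\sigma)+C\text{ indices }j. \tag{18}$$

To see this, shrink the set $E$ in (4) to a bounded set, and put $E'=E$ and $u=\mu(E)>0$. Take $s=0$, let $n$ be a power of $2$, and let $m=\lceil32q^2(\ln n)/(cu)\rceil$. Then $(qn)^m=\exp[O(\ln^2n)]$. So (4) and (15) give $\eta\le u/2$ for large $n$, and (14) gives $\sum_l|\kappa_l|\ge mu/2$.

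Write $\sigma_k=w^{(k)}\mu$ and $e_{k,l}=2\int(1-w^{(k)}_n)\,d\tau_l$. By (14) and (17),
$$\sum_le_{k,l}\le2m(1-|\sigma_k|),\qquad4q^2V_j\ge\frac{mu}2-\sum_{l<n}e_{j-l,l}\quad(2n\le j<4n).$$
If such a $j$ has $cV_j<2\ln n$, the last sum exceeds $mu/4$. The number of these $j$ is therefore at most
$$\frac8u\sum_{n<k<4n}(1-|\sigma_k|).$$
Each $k$ occurs for at most two values of $n$. Summing over large $n$ proves (18) with $C_1=16/u$.

The second application uses only the absence of atoms. Fix $\theta\in(0,1)$ and put $J=\lceil64/\theta^2\rceil$. We claim that for each $m$ there are an integer $L$ and numbers $\lambda_0,\dots,\lambda_{L-1}\ge0$ such that
$$\sum_l\lambda_l\le Jm,\qquad\sum_l\min\{\lambda_l,\,4q^2v_l(w\mu)\}\ge\frac{m\theta}2\quad\text{whenever }0\le w\le1,\ |w\mu|\ge\theta. \tag{19}$$

Take $E'=[-R,R)$ with $|\tau|\ge1-\theta/8$. By (16), we can choose $0=s_0<\dots<s_J=L$ so that the construction with $(s,n)=(s_{i-1},s_i)$ has $\eta\le\theta/8$ for each $i$. These $J$ constructions use disjoint ranges of levels. Put $\lambda_l=|\kappa_l|$. The first part of (19) follows from (14).

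Given $w$, the differences $w_{s_i}-w_{s_{i-1}}$ are orthogonal in $L^2(\tau)$, and their squared norms sum to at most $1$. So one range $(s,n)=(s_{i-1},s_i)$ has $\int|w_n-w_s|\,d\tau\le\theta/8$. The function $w_s$ takes the same value at the two points of any pair in this range. Hence, by (14),
$$\sum_{s\le l<n}\int\min\{w_n(y),w_n(y')\}\,d\kappa_l\ \ge\ m\Big(\int w\,d\tau-\eta\Big)-2m\int|w_n-w_s|\,d\tau\ \ge\ \frac{m\theta}2 .$$
Each term on the left is at most $\lambda_l$, and it is at most $4q^2v_l(w\mu)$ by (17). This proves (19).

We now combine (18) and (19). Fix $K_0\ge1$ and an integer $T\geq1$. Given $K_t$, put $m_t=\lceil16q^2K_t/\theta\rceil$, let $L_t$ be the corresponding integer in (19), and put $K_{t+1}=q^{2L_t}K_t+L_t$. These numbers do not depend on the family.

The sets $U_t=\{j\ge0:V_j(\sigma)\le K_t\}$ increase with $t$. By (18), $|U_T|\le C_1\Psi+C'$, where $C'$ depends on $K_T$. So there is $t<T$ with
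$$|U_{t+1}\setminus U_t|\le(C_1\Psi+C')/T .$$

At most $\Psi/\ln(1/\theta)$ indices $k$ have $|\sigma_k|<\theta$. Apply (19), with $m=m_t$, to $\sigma_k$ for every other $k\in U_t$. Add the results and group the terms by $j=k+l$. By (8), each such $j$ lies in $U_{t+1}$. An index $j\in U_t$ contributes at most $4q^2K_t\le m\theta/4$, and any other index contributes at most $Jm$. Therefore
$$\frac{m\theta}2\Big(|U_t|-\frac{\Psi}{\ln(1/\theta)}\Big)\le\frac{m\theta}4|U_t|+Jm\,|U_{t+1}\setminus U_t|,$$
and so
$$|U_0|\le|U_t|\le\frac{2\Psi}{\ln(1/\theta)}+\frac{4J}{\theta T}(C_1\Psi+C'). \tag{20}$$
On the other hand, (18) gives
$$\sum_je^{-cV_j}\le|U_0|+e^{-cK_0}(C_1\Psi+C)+\sum_{j\ge1}\frac{16}{j^2}.$$
Insert (20), and choose $K_0$ large, then $\theta$ small, then $T$ large. The total coefficient of $\Psi$ falls below $\varepsilon$. This proves Lemma 2, and with it Lemma 1.

We return to random coefficients. Since $b$ is not constant, $\langle b^{\beta/2}\rangle<1$, so $\Pi_k$ decays exponentially almost surely. Put
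$$M=\max_k\Pi_k,\qquad\alpha_k=\Pi_k/M,\qquad\Theta=\sum_k\alpha_k\ge1 .$$
The sequence $\Pi_k^\beta$ is a martingale with mean one, so $P(M\ge t)\le t^{-\beta}$.

Condition on all the $b_k$, and take $q\ge\max(2,b_0^{-2})$. After the maximum, $\alpha_k$ goes from $1$ to $0$ with successive ratios at least $b_0$. It therefore visits every interval $(b_0t,t]$ with $0<t\le1$. In particular, it visits every interval $(q^{-i-1},q^{-i}]$, $i\ge0$, at least twice.

We can thus split $X/M=\sum\alpha_kf_k$ into two independent sums, each containing a series of the kind in Lemma 1. Adding independent terms preserves both bounds of that lemma. So the conditional density of $X/M$ is a convolution $g=g_1*g_2$ of two densities that obey them. Consequently $g$ is bounded and uniformly continuous, with a bound and a modulus that do not depend on the $b_k$. Averaging over the $b_k$ shows that $X$ has the bounded continuous density
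$$p(x)=\langle M^{-1}g(x/M)\rangle. \tag{21}$$

If the two sums add up to $y$, one of them has modulus at least $|y|/2$. Let $Y=\sum\alpha_k|f_k|$, and let the subscript $f$ denote averaging over the noise only. Then
$$g(y)\le C\,P_f(Y\ge|y|/2)\le C\langle(4Y/|y|-1)^+\rangle_f\le C\langle(4\Theta|f|/|y|-1)^+\rangle_f .$$
The last step is convexity, since $Y$ is a convex combination of the variables $\Theta|f_k|$. Put $\gamma=\beta+2$. Using $(t-1)^+\le\min(t,t^\gamma)$, we get
$$g(y)\le C\Theta^\gamma\,\Xi(|y|),\qquad\Xi(z)=\min\Big\{1,\ \big\langle\min\big(|f|/z,\,(|f|/z)^\gamma\big)\big\rangle\Big\}. \tag{22}$$

The same conclusions hold for any $b\ge0$ if $f$ has a continuous density $g_0=O(|y|^{-\gamma})$. In that case, separate a term with $\alpha_k=1$. Then $g$ is the convolution of $g_0$ with a probability measure, so it inherits the bound and the modulus of continuity of $g_0$. Also
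$$g(y)\le\sup_{|t|\ge|y|/2}g_0(t)+C\,P_f(Y\ge|y|/2).$$
This gives (22), because $\Xi(z)\ge\mathrm{const}\cdot z^{-\gamma}$ for $z\ge1$. The rest of the proof does not use $b_0$.

Let $A_i$ be the event $2^i\le M<2^{i+1}$, for $i\ge0$. We need the estimate
$$\langle\Theta^\gamma\,1_{A_i}\rangle\le C\,2^{-i\beta}. \tag{23}$$
For $s\in\mathbb Z$, let $n_s$ count the indices $k$ with $2^s\le\Pi_k<2^{s+1}$. The probability that there is such an index is at most $2^{-s\beta}$. From the first one onward, the count is bounded by an independent copy of $\#\{k:\Pi_k>\frac12\}$. This variable has all moments, because $P(\Pi_k>\frac12)$ decays exponentially. Hence $\langle n_s^\gamma\rangle\le C2^{-s\beta}$. On $A_i$ we have $\Theta\le\sum_{s\le i}2^{s+1-i}n_s$. Minkowski's inequality now gives (23), since $\gamma>\beta$.

Put $h(x)=|x|^{\beta+1}p(x)$. By (21),
$$h(x)=\sum_{i\ge0}\big\langle M^\beta\,|x/M|^{\beta+1}g(x/M)\,1_{A_i}\big\rangle .$$
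By (22) and (23), the $i$-th term is at most $Cz_i^{\beta+1}\Xi(z_i)$, where $z_i=2^{-i}|x|$. Let $R>1$. Summing geometric series shows that the terms with $z_i\notin[1/R,R]$ contribute at most
$$CR^{-\beta-1}+C\big\langle|f|^{\beta+1}\min(1,|f|/R)\big\rangle .$$
This tends to zero as $R\to\infty$, uniformly in $x$.

At most $1+2\log_2R$ terms remain. In each of them $\langle M^\beta1_{A_i}\rangle\le2^\beta$ and $|x/M|\le R$, and $g$ has a fixed bound and modulus of continuity. It follows that $h(\pm e^t)$ is bounded and uniformly continuous in $t$. In particular, (5) holds.

It remains to identify the limit. By the Arzelà–Ascoli theorem, the functions $v\mapsto h(tv)$, $t\ge1$, form a relatively compact set for locally uniform convergence on $(0,\infty)$. Moreover,
$$t^\beta P(X>ty)=\int_y^\infty h(tv)\,v^{-\beta-1}\,dv .$$
If $b$ is not arithmetic, (3) forces every limit function as $t\to\infty$ to be the constant $\beta c_+$.

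If $b$ is arithmetic, take $t=e^{nd}$. The left side converges for a dense set of $y$, so the limit function is again unique. It is continuous and invariant under $v\mapsto e^dv$, and it defines $H_+$. The negative tail is treated in the same way. The functions $H_\pm$ cannot both vanish identically, because $c_+(y)+c_-(y)>0$. This completes the proof of (A).

To prove (B), take an integer $q\ge7$ with $q^\beta\ge3$, to be enlarged below. Let $b=q$ with probability $1/(1+q^\beta)$, and let $b=1/q$ otherwise. Then $\langle b^\beta\rangle=1$. We have $\Pi_k=q^{-S_k}$, where $S_k$ is a simple random walk that steps down with probability at most $\frac14$. Its expected number of visits to $s$ satisfies
$$G_s\le2\min(1,3^s). \tag{24}$$

Cut the positive integers into consecutive blocks: $r$ of length $1$, then $r$ of length $2$, then $r$ of length $4$, and so on. Independently in each block, choose a uniform position $t$ and a fair sign. Let $f$ be the sum of the resulting terms $\pm q^{-t}$.

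Two digit sequences that differ among the first $n$ places give values at least $\frac23q^{-n}$ apart. For $n=r(2^i-1)$ it follows that
$$Q_{\mathbb R}(q^{-n}/2)\le2^{-ri(i+1)/2}.$$
Between consecutive scales of this form, $\ln\ln(1/\delta)=i\ln2+O(1)$. This proves (7).

Let $\Phi$ be the characteristic function of $f$, and let $u_t$ be the probability that position $t$ is chosen. At most $r(1+\log_2n)$ blocks meet $[1,n]$. For $l\in\mathbb Z$, the independence of the signs gives
$$1-\Phi(2\pi q^l)\le2\pi^2\sum_{t>\max(l,0)}u_t\,q^{2(l-t)}\le\frac12 .$$
So $\zeta_l=-\ln\Phi(2\pi q^l)$ lies in $[0,1]$, and
$$\sum_{l\le n}\zeta_l\le\frac{4\pi^2r}{q^2-1}\log_2n+O(1).$$
Choose $q$ so large that the right side is at most $\frac1{20}\ln n+O(1)$.

Consider the function $T_N(x)=\sum_{n=1}^N\cos(2\pi q^nx)$. Given the walk,
$$\langle T_N(X)\rangle_f=\sum_{n=1}^Ne^{-Y_n},\qquad Y_n=\sum_k\zeta_{n-S_k}.$$
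By (24), $\langle Y_n\rangle\le\frac1{10}\ln N+O(1)$ for $n\le N$. Markov's inequality shows that, with probability at least $\frac12$, the average of $Y_1,\dots,Y_N$ is at most $\frac15\ln N+O(1)$. On that event, Jensen's inequality gives $\langle T_N(X)\rangle_f\ge\mathrm{const}\cdot N^{4/5}$.

The fluctuations around this conditional mean are much smaller. Write $\|y\|$ for the distance from $y$ to $\mathbb Z$. Every value of $f$ satisfies $\sum_{l\le L}\|q^lf\|\le D(L)$, where $D(L)=C\ln(2+L)$ for $L\ge1$ and $D(L)=Cq^L$ for $L\le0$. Changing one $f_k$ therefore changes $T_N(X)$ by at most $4\pi D(N-S_k)$.

By the Efron–Stein inequality, the conditional variance is at most the sum of the squares of these bounds. Its mean is at most
$$C\sum_sG_sD(N-s)^2=O(N\ln^2N).$$
Chebyshev's inequality now gives
$$P\big(T_N(X)\ge N^{3/4}\big)\ge\tfrac12-o(1).$$
However, $T_N$ has period $1$ and $\int_0^1T_N^2\,dx=N/2$. So the set $\{T_N\ge N^{3/4}\}$ has length at most $N^{-1/2}$ in each period. Thus $X$ modulo $1$ is not absolutely continuous, and neither is $X$. By the dichotomy of [10] quoted above, its law is singular. This proves (B).

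The factor in (B) is arithmetic. We do not know whether (4) can be weakened for non-arithmetic factors, but it cannot be omitted. Let $b=2$ with probability $5/11$ and $b=1/6$ otherwise, so that $\beta=1$. Let $f=\sum_i\xi_i/D_i$, where the $\xi_i$ are independent and equal $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$. The $D_i$ are positive integers, and $4D_i$ divides $D_{i+1}$. This noise has no atoms.

Let $Z_J$ be the characteristic function of the steady state when $f$ is truncated after $J$ terms. It is an average of positive products. Let $P_{ij}$ be the probability that $b_1,\dots,b_{i+j}$ contain $i$ values $1/6$ and $j$ values $2$, with no final segment containing a majority of $2$'s. On this event $\Pi_k/\Pi_{i+j}$ is an integer for all $k\le i+j$. Hence
$$Z_J(2\pi D_J\,6^i2^{-j})\ge P_{ij}\,Z_J(2\pi D_J)\qquad(i\ge j).$$
The gambler's ruin formula gives $\sum_{i+j=n}P_{ij}\ge\frac16$. By Chebyshev's inequality, at least half of this sum comes from $O(\sqrt n)$ terms. So $\sum_{i+j=n}P_{ij}^2\ge\mathrm{const}/\sqrt n$, and therefore $\sum_{m\ge1}Z_J(2\pi m)^2=\infty$.

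At stage $J$, pick a finite part of this sum that exceeds $2J$. Then take $D_{J+1}$ so large that the same part exceeds $J$ for the untruncated noise. The result is $\sum_mZ(2\pi m)^2=\infty$. Thus $X$ modulo $1$ has no bounded density, and (5) fails.

The other assumptions added to (2) in (A) cannot simply be removed either. Suppose that $f$ has an atom of mass $w$. Let $b$ take the values $b_*<w/2$ and $(2-b_*^\beta)^{1/\beta}$ with equal probabilities. Repeating the atom together with $b_*$ for $n$ steps puts mass at least $\frac12(w/2)^n$ in an interval of length $O(b_*^n)$. No bounded density allows this.

The moment order $\beta+1$ cannot be lowered, although order $\beta$ suffices for (3). Spread mass proportional to $n2^{-n(\beta+1)}$ uniformly on each interval $[2^n,2^n+1]$. This noise has all moments of order below $\beta+1$. Yet $X$ has at least comparable mass within a bounded distance of $2^n$, contrary to (5).

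Some restriction on small $b$ is also needed for singular noise, because the law of $X$ dominates $P(b=0)\,\mu$. We have not determined the weakest such restriction.

Finally, the splitting argument that precedes (21) also applies to $\alpha_k=\lambda^k$. So for every $\lambda\in(0,1)$ and every diffuse noise with $\langle|f|\rangle<\infty$, the process $x(t+1)=\lambda x(t)+f(t)$ has a bounded continuous steady density. The accumulation of noise alone makes the density continuous, and random amplification determines its tail.
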